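\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\HH{{\mathbb H}}
\def\Ok{{\mathcal O}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\T{{\mathcal T}}
\def\a{{\mathfrak a}}
\def\bb{{\mathfrak b}}
\def\m{{\mathfrak m}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[The global Brian\c con-Skoda-Huneke theorems]
{A short proof of the global effective Brian\c con-Skoda-Huneke theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of the global effective
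Brian\c con-Skoda-Huneke theorems of Andersson and Wulcan, with the same
degree estimates. Residue calculus is replaced by a computation with
Koszul-type complexes on a blow-up and a filtration of one fixed coherent
sheaf. Neither Huneke's theorem nor the classical Brian\c con-Skoda
theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $V\subset\C^N$ be a reduced algebraic variety of pure dimension
$n\ge1$, with closure $X$ in $\P^N$, and let $F_1,\ldots,F_m$ be
polynomials whose degrees do not exceed $d$. Given a polynomial $\Phi$, one
would like to solve
\begin{equation}\label{member}
F_1Q_1+\cdots+F_mQ_m=\Phi\quad\text{on } V
\end{equation}
with polynomials $Q_j$ of small degree. We write
$$
\mu:=\min(m,n),\qquad \kappa:=\min(m,n+1).
$$
If all that is known is that a solution exists, the degrees required may
grow doubly exponentially with the number of variables, \cite{Her,MM}.
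For $\Phi=1$, on the other hand, the effective Nullstellensatz of Koll\'ar,
\cite{Kol}, and Jelonek, \cite{Jel}, gives a bound of the order
$d^\mu\deg X$.

Bounds of the latter kind persist when $\Phi$ is small compared with
$|F|=(\sum|F_j|^2)^{1/2}$. The local model is the theorem of Brian\c con
and Skoda, \cite{BS}: near a smooth point, an estimate
$|\Phi|\le C|F|^\mu$ forces $\Phi$ into the ideal $(F_j)$. Huneke,
\cite{Hun}, showed that the same is true near a singular point once the
exponent is raised by a constant that does not depend on the $F_j$; see
\cite{ASS} for an analytic argument. Global counterparts were found by
Ein and Lazarsfeld, \cite{EL}, for smooth projective varieties, by Hickel,
\cite{Hick}, for $V=\C^n$, and by Andersson and Wulcan, \cite{AW}, in the
singular case. The purpose of this paper is to give a short proof of the
two main theorems of \cite{AW}.

\smallskip

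To state the first one, let $f_j=z_0^dF_j(z'/z_0)$, where
$z'=(z_1,\ldots,z_N)$, and regard the $f_j$ as sections of $\Ok_X(d)$. Among
the distinguished varieties of the ideal sheaf they generate, see
Section~\ref{dist}, consider those lying in $X_\infty:=X\setminus V$, and
let $c_\infty$ be the largest of their codimensions in $X$. If there are
none, $d^{c_\infty}$ is to be read as $0$. The Castelnuovo-Mumford
regularity $\reg X$ is recalled in Section~\ref{regsec}.

\begin{thmA}
(i) One can choose an integer $\mu_0\ge0$, depending on $X$ alone, with the
following property. Whenever $\deg F_j\le d$ and
$|\Phi|\le C|F|^{\mu+\mu_0}$ locally on $V$, equation \eqref{member} has a
polynomial solution with
\begin{equation}\label{est1}
\deg(F_jQ_j)\le\max\big(\deg\Phi+(\mu+\mu_0)d^{c_\infty}\deg X,\
(d-1)\kappa+\reg X\big).
\end{equation}

\noindent (ii) For smooth $V$ one can choose an integer $\mu'\ge0$,
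depending on $V\subset\C^N$ alone, with the following property. Whenever
$\deg F_j\le d$ and $|\Phi|\le C|F|^{\mu}$ locally on $V$, equation
\eqref{member} has a polynomial solution with
\begin{equation}\label{est2}
\deg(F_jQ_j)\le\max\big(\deg\Phi+\mu d^{c_\infty}\deg X+\mu',\
(d-1)\kappa+\reg X\big).
\end{equation}
For smooth $X$, the values $\mu_0=\mu'=0$ are admissible.
\end{thmA}

The second theorem does not refer to an embedding. For an ample line
bundle $L$ on a projective variety $X$, denote by $\nu_L$ the least integer
such that $H^i(X,L^s)=0$ whenever $i\ge1$ and $s\ge\nu_L$.

\begin{thmB}
To each reduced projective variety $X$ of pure dimension $n\ge1$ one can
associate an integer $\mu_0\ge0$, equal to $0$ for smooth $X$, with the
following property. Suppose that $L\to X$ is an ample Hermitian line
bundle, that $f_1,\ldots,f_m\in H^0(X,L)$, and that $\phi\in H^0(X,L^s)$
with $s\ge\nu_L+\kappa$. If $|\phi|\le C|f|^{\mu+\mu_0}$, then
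$$
\phi=f_1q_1+\cdots+f_mq_m\quad\text{for some } q_j\in H^0(X,L^{s-1}).
$$
\end{thmB}

The extensions of both theorems to powers of the ideal, also due to
\cite{AW}, require no extra work; see Theorems~\ref{powA}
and~\ref{powB}.

\smallskip

The proofs in \cite{AW} embed $X$ in a manifold and rest on products of
residue currents, on a $\bar\partial$-theory for singular spaces, and on an
estimate of the so-called structure form of $X$ that is uniform over all
embeddings. Residue currents also underlie the later developments in
\cite{AN,And}. Our argument takes place on $X$ and on resolutions of its
subvarieties. Apart from Hironaka's theorems it needs only standard facts
about coherent cohomology.

Here is the idea. For each $\ell\ge1$ there is a complex $K^\ell$ of vector
bundles on $X$ that presents $\Ok_X/(f)^\ell$, with $K^1$ the Koszul
complex. A section $\phi$ has a class $[\phi]_\ell$ in its hypercohomology,
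and the task is to show that $[\phi]_1=0$. On a smooth variety this is
seen by making $(f)$ principal. On a singular variety, passing to a
resolution gives $[h\phi]_\ell=0$ for a fixed section $h$, which is already
enough for Theorem~A~(ii). The obstruction to cancelling $h$ lies in the
first homology of $K^\ell$ with coefficients in a \emph{fixed} coherent
sheaf. The main point, Proposition~\ref{uniform}, is that such a homology
class dies when $\ell$ is lowered by a constant independent of $f$. For a
line bundle on a smooth variety this comes from the same computation as
before, and every coherent sheaf is a successive extension of direct
images of such line bundles.

Several of these ideas have been used before. Exact complexes on the
blow-up of $(f)$ occur in the work of Lipman and Teissier, \cite{LT}, and,
also for powers of $(f)$, in \cite{EL}. The closest precedent is the recent
paper \cite{MMRS} by Ma, McDonald, R.G., and Schwede. Their main theorem is
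essentially Lemma~\ref{smooth}~(i) below with $m$ in place of $\mu$, and
they observe that a regular alteration then yields a fixed multiplier $h$
in the affine case. For uniform results on arbitrary reduced rings they
go on to apply Huneke's theorems. Cancelling a fixed element by a uniform
Artin-Rees lemma, and proving such a lemma by means of prime filtrations,
is Huneke's strategy in \cite{Hun}. Proposition~\ref{uniform} can be seen as
a global form of that lemma, or as a uniform relative of Grothendieck's
vanishing of the transition maps in Koszul homology,
\cite[Exp.~II]{SGA}. Building sheaves from direct images is a familiar
d\'evissage; see \cite{Die} for another use of it in connection with the
Brian\c con-Skoda theorem. What we have not found in the literature is
Lemma~\ref{smooth}~(ii) and the resulting direct proof of
Proposition~\ref{uniform}. The passage from sections to polynomials, in
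Sections~\ref{dist} and~\ref{secA}, follows \cite{EL,Hick,AW}.

\smallskip

Section~\ref{prel} fixes notation and lists the results we quote. The
heart of the paper is Sections~\ref{secunif} and~\ref{secdiv}, and the
theorems are deduced in Sections~\ref{dist} to~\ref{secB}.

\section{Some preliminaries on complexes and modifications}\label{prel}

From now on $X$ denotes a reduced complex projective variety of pure
dimension $n\ge1$, and $f=(f_1,\ldots,f_m)$ is a tuple of sections of an
arbitrary line bundle $L\to X$. By GAGA we may treat line bundles and
their sections as algebraic. All line bundles are given Hermitian
metrics; by compactness the choice does not affect our estimates.

\subsection{The complexes associated with $f$}\label{complexes}

Let $R=\C[x_1,\ldots,x_m]$ and $\m=(x_1,\ldots,x_m)$. For $\ell\ge1$ the
minimal graded free resolution of $R/\m^\ell$ has the form
\begin{equation}\label{res}
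0\to R(-\ell-m+1)^{\beta_m}\to\cdots\to R(-\ell-1)^{\beta_2}\to
R(-\ell)^{\beta_1}\to R,
\end{equation}
cf.\ \cite{BE}. Indeed, by minimality the generators of the $k$th term,
$k\ge1$, have degree at least $\ell+k-1$. On the other hand, computing
$\Tor_k^R(R/\m^\ell,\C)$ from the Koszul resolution of $\C$ shows that it
lives in degrees at most $\ell+k-1$ and is zero for $k>m$.

Substituting $f_j$ for $x_j$ and $L^{-a}$ for $R(-a)$ in \eqref{res}, we get
a complex $K^\ell=K^\ell(f)$ of vector bundles on $X$, with
$$
K^\ell_0=\Ok_X,\qquad
K^\ell_k=\big(L^{-(\ell+k-1)}\big)^{\oplus\beta_k},\quad 1\le k\le m.
$$
The map $K_1^\ell\to K^\ell_0$ is given by the monomials $f^I$, $|I|=\ell$,
and the remaining maps are matrices of linear forms in $f$. Since
\eqref{res} is locally split exact on $\C^m\setminus\{0\}$, the complex
$K^\ell$ is exact, also in degree $0$, wherever $f\neq0$.

For each $\ell$, lift $R/\m^{\ell+1}\to R/\m^\ell$ to a graded map of
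resolutions that is the identity on $R$. Substituting and composing these
lifts gives chain maps
$$
p\colon K^{\ell+c}\to K^\ell,\qquad c\ge0.
$$
In degree $0$ the map $p$ is the identity. In each degree $k\ge1$ it is a
matrix of forms of degree $c$ in $f$, as is seen from the shifts in
\eqref{res}.

\subsection{Hypercohomology}

Place $K^\ell_k$ in cohomological degree $-k$. For a coherent sheaf $\F$ on
$X$ we put
$$
H^\ell_i(X,\F):=\HH^{-i}(X,K^\ell\otimes\F),\qquad i=0,1,
$$
suppressing $f$ in the notation. As $\F=K_0^\ell\otimes\F$ is a subcomplex,
a global section $\phi$ of $\F$ has a class
$[\phi]_\ell\in H_0^\ell(X,\F)$, and $p[\phi]_{\ell+c}=[\phi]_\ell$. The
terms of $K^\ell$ are locally free, so a short exact sequence
$0\to\F'\to\F\to\F''\to0$ induces exact sequences
\begin{equation}\label{les}
H_1^\ell(X,\F')\to H_1^\ell(X,\F)\to H_1^\ell(X,\F'')\to
H_0^\ell(X,\F')\to H_0^\ell(X,\F)
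\end{equation}
that commute with $p$.

If $\tau\colon Y\to X$ is a morphism of projective varieties, we use the same
notation on $Y$ for the pullback of $f$. Suppose that $M$ is a line bundle on
$Y$ with $R^q\tau_*M=0$ for $q>0$. Then the projection formula and the
Leray spectral sequence give isomorphisms
\begin{equation}\label{leray}
H_i^\ell(X,\tau_*M)\simeq H_i^\ell(Y,M),
\end{equation}
which commute with $p$ and respect classes of sections.

\subsection{Modifications}\label{mod}

We need Hironaka's theorems, \cite{Hir}, in the following form; see also
\cite[Chapter~3]{Kol2}.

\smallskip
\noindent\emph{Principalization.} A nonzero ideal sheaf on a connected
smooth projective variety $Y$ becomes invertible after a finite sequence
$\pi\colon Y'\to Y$ of blow-ups with smooth centers.

\smallskip
\noindent For one such blow-up, and hence for $\pi$, we have
$\pi_*\Ok_{Y'}=\Ok_Y$ and $R^q\pi_*\Ok_{Y'}=0$ for $q>0$. Thus
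\eqref{leray} applies to the pullback of any line bundle on $Y$.

\smallskip
\noindent\emph{Resolution.} On a reduced projective variety $Z$ of pure
dimension there is an ideal sheaf $\bb$, with zero set contained in
$Z_{\rm sing}$, whose blow-up $\tau\colon\widetilde Z\to Z$ is smooth.

\smallskip
\noindent The invertible sheaf $\bb\Ok_{\widetilde Z}$ is the relative
$\Ok(1)$ of $\operatorname{Proj}\bigoplus_k\bb^k$. By Serre's theorems,
\cite[(2.2.1), (2.3.1)]{EGA}, a high power $\a_Z$ of $\bb$ therefore
satisfies
\begin{equation}\label{ideal}
\tau_*(\a_Z\Ok_{\widetilde Z})=\a_Z,\qquad
R^q\tau_*(\a_Z\Ok_{\widetilde Z})=0,\quad q>0.
\end{equation}
Note that $\a_Z\Ok_{\widetilde Z}$ is a line bundle, and that $\a_Z=\Ok_Z$
on the smooth part of $Z$.

\subsection{Regularity}\label{regsec}

Suppose that $X\subset\P^N$, and let $\bigoplus_i\C[z](-d^i_k)$ be the
$k$th term in the minimal free resolution of its homogeneous coordinate
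ring. Then $\reg X:=1+\max_{k,i}(d_k^i-k)$. We only use the following
standard consequences, see \cite[Chapter~4]{Eis}:
\begin{gather}
H^{k-1}(X,\Ok_X(t))=0\quad\text{if } k\ge2 \text{ and } t\ge\reg X-k,
\label{reg1}\\
H^0(\P^N,\Ok(t))\to H^0(X,\Ok_X(t))\ \text{ is onto if } t\ge\reg X-1.
\label{reg2}
\end{gather}

\section{Uniform vanishing of first homology}\label{secunif}

The aim of this section is the following result.

\begin{prop}\label{uniform}
For each coherent sheaf $\F$ on $X$ there is an integer $c=c(\F)\ge0$ such
that
$$
p\colon H_1^{\ell+c}(X,\F\otimes S)\to H_1^\ell(X,\F\otimes S)
$$
is zero for all line bundles $L$ and $S$, all tuples $f$ of sections of
$L$, and all $\ell\ge1$.
\end{prop}

We start with line bundles on smooth varieties. Part (i) of the next lemma
will be needed in Section~\ref{secdiv}.

\begin{lma}\label{smooth}
Let $Y$ be a smooth projective variety of dimension at most $n$, let $f$
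be an $m$-tuple of sections of a line bundle $L\to Y$, and let $M\to Y$ be
a line bundle.

\noindent (i) If $\phi\in H^0(Y,M)$ and $|\phi|\le C|f|^{\mu+\ell-1}$,
then $[\phi]_\ell=0$.

\noindent (ii) The map $p\colon H_1^{\ell+n}(Y,M)\to H_1^\ell(Y,M)$ is zero.
\end{lma}

\begin{proof}
We may take $Y$ connected. Suppose first that $f\equiv0$. Then $\phi=0$ in
(i). Moreover all differentials vanish, so $H_1^{\ell+n}(Y,M)$ is the
direct sum of the groups $H^{k-1}(Y,K_k^{\ell+n}\otimes M)$, $k\ge1$, and
$p$ is zero on each of them.

Otherwise, by principalization and \eqref{leray}, we may assume that
$f=f^0f'$, where $f^0$ is the canonical section of $\Ok(W)$ for an
effective divisor $W$, and $f'$ is a tuple of sections of $L(-W)$ without
common zeros. For $c\ge1$ define a subcomplex $A^{\ell,c}\subset K^\ell$ by
$$
A^{\ell,c}_0=\Ok\big(-(\ell+c-1)W\big),\qquad
A^{\ell,c}_k=K^\ell_k\big(-\max(c-k,0)W\big),\quad k\ge1.
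$$
This is a subcomplex because the differential $K_1^\ell\to K_0^\ell$ is
divisible by $(f^0)^\ell$ and the others by $f^0$. We claim that
\begin{equation}\label{vanish}
\HH^{-i}(Y,A^{\ell,c}\otimes M)=0\qquad\text{if } c\ge m
\ \text{ or }\ c\ge n+i.
\end{equation}
In degrees $k\le c$, the complex $A^{\ell,c}$ coincides with
$K^\ell(f')\otimes\Ok(-(\ell+c-1)W)$, which is exact since $f'$ has no
zeros. If $c\ge m$ this accounts for all of $A^{\ell,c}$, and
\eqref{vanish} follows. In general we see that the homology sheaves
$\mathcal H_k$ of $A^{\ell,c}\otimes M$ vanish for $k<c$. They are all
supported on $W$, because $A^{\ell,c}=K^\ell$ outside $W$, and
$\dim W\le n-1$. Hence $H^q(Y,\mathcal H_k)=0$ unless $q-k\le n-1-c$. The
spectral sequence
$H^q(Y,\mathcal H_k)\Rightarrow\HH^{q-k}(Y,A^{\ell,c}\otimes M)$ now gives
\eqref{vanish}.

(i) The quotient $\phi/(f^0)^{\mu+\ell-1}$ is bounded and thus holomorphic,
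so $\phi$ is a section of $A_0^{\ell,\mu}\otimes M$. Therefore
$[\phi]_\ell$ lies in the image of $\HH^0(Y,A^{\ell,\mu}\otimes M)$. Since
$\mu$ equals $m$ or $n$, this group is zero by \eqref{vanish}.

(ii) The quotient $K^{\ell+n}/A^{\ell+n,1}$ is a single sheaf in degree $0$,
so it has no hypercohomology in degree $-1$. Thus every element of
$H_1^{\ell+n}(Y,M)$ comes from $\HH^{-1}(Y,A^{\ell+n,1}\otimes M)$. Next,
$$
p(A^{\ell+n,1})\subset A^{\ell,n+1}.
$$
Indeed, in degree $0$ both complexes equal $\Ok(-(\ell+n)W)$, and in degree
$k\ge1$ the map $p$ is divisible by $(f^0)^n$. So the image of the map in
(ii) comes from $\HH^{-1}(Y,A^{\ell,n+1}\otimes M)$, which is zero by
\eqref{vanish}.
\end{proof}

Call a sheaf on $X$ \emph{elementary} if it has the form $\tau_*M$, where
$\tau\colon Y\to X$ is a morphism from a smooth projective variety of
dimension at most $n$, and $M$ is a line bundle with $R^q\tau_*M=0$ for
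$q>0$. By the projection formula, an elementary sheaf remains elementary
when tensored with a line bundle on $X$. By \eqref{ideal}, $\a_Z$ is
elementary for each irreducible subvariety $Z\subset X$.

\begin{lma}\label{filtration}
Each coherent sheaf $\F$ on $X$ has a filtration
$0=\F_0\subset\F_1\subset\cdots\subset\F_r=\F$ in which all the quotients
$\F_j/\F_{j-1}$ are elementary.
\end{lma}

\begin{proof}
Ascending chains of coherent subsheaves of $\F$ stabilize, so it suffices
to find a nonzero elementary subsheaf in every coherent sheaf $\F\ne0$.
Let $Z$ be an irreducible component of the support of $\F$, and let
$\F'\subset\F$ be the subsheaf annihilated by the radical ideal of $Z$. At
the generic point of $Z$ the stalk of $\F$ is nonzero and of finite length,
so the stalk of $\F'$ is nonzero. For a sufficiently ample line bundle $B$,
some global section of $\F'\otimes B$ is nonzero at this point. As $Z$ is
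reduced and irreducible, that section defines an injection
$\Ok_Z\otimes B^{-1}\to\F$. Thus $\F$ contains $\a_Z\otimes B^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{uniform}]
We show by induction on the length $r$ of a filtration as in
Lemma~\ref{filtration} that $c=rn$ works. The case $r=0$ is trivial.
Tensoring with $S$ gives a filtration of the same kind and length, so we
may omit $S$. Take $\xi\in H_1^{\ell+rn}(X,\F)$, and let $\xi'$ be its image
in $H_1^{\ell+n}(X,\F)$. By the induction hypothesis, $\xi'$ maps to zero in
$H_1^{\ell+n}(X,\F/\F_1)$, so by \eqref{les} it comes from
$H_1^{\ell+n}(X,\F_1)$. Since $\F_1$ is elementary, \eqref{leray} and
Lemma~\ref{smooth}~(ii) show that this group maps to zero in
$H_1^\ell(X,\F_1)$. Hence $\xi$ maps to zero in $H_1^\ell(X,\F)$.
\end{proof}

\section{Global division and hypercohomology}\label{secdiv}

Let us first see that $[\phi]_\ell$ is the obstruction to division.

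\begin{lma}\label{divide}
Let $S\to X$ be a line bundle such that
\begin{equation}\label{coh}
H^{k-1}\big(X,S\otimes L^{-(\ell+k-1)}\big)=0,\qquad 2\le k\le\kappa.
\end{equation}
If $\phi\in H^0(X,S)$ and $[\phi]_\ell=0$, then
$\phi=\sum_{|I|=\ell}f^Iq_I$ with $q_I\in H^0(X,S\otimes L^{-\ell})$.
\end{lma}

\begin{proof}
We have $H^{k-1}(X,K_k^\ell\otimes S)=0$ for all $k\ge2$: for $k\le\kappa$
by \eqref{coh}, and for $k>\kappa$ because then $k>m$ or $k-1>n$. Compute
hypercohomology with a finite affine cover, and let $\nabla$ be the total
differential. The hypothesis says that $\phi=\nabla(v_1+\cdots+v_j)$ for some
$j\ge1$, where $v_k$ is a \v Cech $(k-1)$-cochain with values in
$K^\ell_k\otimes S$. The last term $v_j$ is a \v Cech cocycle. If $j\ge2$ it
is therefore a coboundary, and we can remove it by subtracting $\nabla w$
for a suitable $(j-2)$-cochain $w$ with values in $K_j^\ell\otimes S$. We
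thus reach $j=1$, and then $v_1=(q_I)$ is a global section of
$K_1^\ell\otimes S$ that maps to $\phi$.
\end{proof}

Now fix a resolution $\tau\colon\widetilde X\to X$ and an ideal sheaf
$\a=\a_X$ as in \eqref{ideal}.

\begin{prop}\label{main}
There is an integer $\mu_0\ge0$, depending on $X$ alone and equal to $0$
for smooth $X$, such that the following statements hold for all $L$, $f$,
and $\ell\ge1$, and for every section $\phi$ of a line bundle $S\to X$.

\noindent (i) If $|\phi|\le C|f|^{\mu+\ell-1}$, $B$ is a line bundle, and
$h\in H^0(X,\a\otimes B)$, then $[h\phi]_\ell$ vanishes in
$H_0^\ell(X,\a\otimes B\otimes S)$, and hence in $H_0^\ell(X,B\otimes S)$.

\noindent (ii) If $|\phi|\le C|f|^{\mu+\mu_0+\ell-1}$, then $[\phi]_\ell$
vanishes in $H_0^\ell(X,S)$.
\end{prop}

\begin{proof}
(i) By \eqref{ideal}, $h$ corresponds to a section $\tilde h$ of the line
bundle $\a\Ok_{\widetilde X}\otimes\tau^*B$, and $\tilde h$ is bounded since
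$\widetilde X$ is compact. Thus the section $\tilde h\,\tau^*\phi$ of
$M=\a\Ok_{\widetilde X}\otimes\tau^*(B\otimes S)$ satisfies the estimate in
Lemma~\ref{smooth}~(i), so its class is zero. By \eqref{ideal} and
\eqref{leray} this class is $[h\phi]_\ell$.

(ii) Choose $B$ so that $\a\otimes B$ is globally generated. The zero set of
$\a$ is nowhere dense, so a generic section $h$ of $\a\otimes B$ does not
vanish identically on any component of $X$. Since $X$ is reduced, we get an
exact sequence
\begin{equation}\label{ses}
0\to\Ok_X\stackrel{h}{\longrightarrow}\a\otimes B\to\T\to0.
\end{equation}
Set $\mu_0:=c(\T)$, with $c(\T)$ as in Proposition~\ref{uniform}. None of
these choices involves $L$, $f$, $S$, or $\ell$. For smooth $X$ we take
$\a=B=\Ok_X$ and $h=1$, so that $\T=0$ and $\mu_0=0$.

Tensor \eqref{ses} with $S$. By \eqref{les} there is a commutative diagram
$$
\begin{array}{ccccc}
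H_1^{\ell+\mu_0}(X,\T\otimes S)&\longrightarrow&H_0^{\ell+\mu_0}(X,S)&
\stackrel{h}{\longrightarrow}&H_0^{\ell+\mu_0}(X,\a\otimes B\otimes S)\\[3pt]
\big\downarrow{\scriptstyle p}&&\big\downarrow{\scriptstyle p}&&\\[3pt]
H_1^{\ell}(X,\T\otimes S)&\longrightarrow&H_0^{\ell}(X,S)&&
\end{array}
$$
whose top row is exact. By (i), with $\ell+\mu_0$ in place of $\ell$, the
class $[\phi]_{\ell+\mu_0}$ is killed by $h$, so it comes from the upper left
corner. The left vertical map is zero by the choice of $\mu_0$. Therefore
$[\phi]_\ell=p[\phi]_{\ell+\mu_0}=0$.
\end{proof}

\begin{remark}
If $X$ has rational singularities, then \eqref{ideal} holds for
$\a=\Ok_X$. The values $\mu_0=0$ and, in Theorem~A~(ii), $\mu'=0$ are then
admissible, just as for smooth $X$. For the local statement see
\cite{LT,MMRS}. In general our $\mu_0$ is $n$ times the length of a
filtration of $\T$, and we make no claim that it is optimal.
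\end{remark}

\section{Distinguished varieties and estimates at infinity}\label{dist}

We return to the setting of Theorem~A, so that $L=\Ok_X(d)$, and assume
that $d\ge1$. Let $\pi\colon X_+\to X$ be the normalized blow-up of the ideal
sheaf generated by the $f_j$. Components of $X$ on which $f\equiv0$
disappear in this process; none of them lies in $X_\infty$, so they have no
bearing on $c_\infty$. On $X_+$ we have $\pi^*f=f^0f'$, where $f^0$ defines an
effective Cartier divisor $W$ and $f'$ has no zeros. Write $W=\sum r_jW_j$
with prime divisors $W_j$. The \emph{distinguished varieties} are the
images $Z_j=\pi(W_j)$.

The multiplicities satisfy
\begin{equation}\label{bezout}
r_j\le d^{\,\codim Z_j}\deg X.
\end{equation}
This is the degree bound of Ein and Lazarsfeld, \cite[Section~3]{EL}. We
repeat the argument, since $X$ is smooth in \cite{EL}. The classes
$D=c_1(\pi^*L)$ and $P=D-W$ come from globally generated line bundles and are
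thus nef, and $P$ is ample on the fibers of $\pi$. With $e=\dim Z_j$ we get
$$
d^n\deg X\ge D^n-P^n=\sum_{k=0}^{n-1}W\cdot D^k\cdot P^{n-1-k}
\ge r_j\,W_j\cdot D^e\cdot P^{n-1-e}\ge r_jd^e .
$$
The last step holds because $W_j\cdot D^e\cdot P^{n-1-e}$ is $d^e\deg Z_j$
times the $P$-degree of a general fiber of $W_j\to Z_j$. This proves
\eqref{bezout}.

\begin{lma}\label{infinity}
Let $a\ge1$ be an integer and assume that $|\Phi|\le C|F|^a$ locally on $V$.
If $\rho\ge\deg\Phi+a\,d^{c_\infty}\deg X$, then the section
$\phi=z_0^\rho\Phi(z'/z_0)$ of $\Ok_X(\rho)$ satisfies $|\phi|\le C|f|^a$ on
all of $X$.
\end{lma}

\begin{proof}
On a component where $f\equiv0$ we have $\phi\equiv0$. For the remaining
components it suffices to show that $\pi^*\phi/(f^0)^a$ is holomorphic, and
thus bounded, on $X_+$. As $X_+$ is normal, we only have to check that
$\pi^*\phi$ has order at least $ar_j$ along each $W_j$. If
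$Z_j\not\subset X_\infty$, a general point of $W_j$ lies over $V$, and the
hypothesis on $\Phi$ applies. If $Z_j\subset X_\infty$, then $\pi^*z_0$
vanishes on $W_j$, so the order is at least
$\rho-\deg\Phi\ge a\,d^{c_\infty}\deg X$. This is at least $ar_j$ by
\eqref{bezout}.
\end{proof}

\section{Proof of Theorem~A and variations}\label{secA}

\begin{proof}[Proof of Theorem~A]
If $d=0$ the $F_j$ are constants and the theorem is trivial, so let
$d\ge1$. Let $\rho$ be the right-hand side of \eqref{est1} in case (i) and of
\eqref{est2} in case (ii), with $\mu_0$ from Proposition~\ref{main} and
$\mu'$ as chosen below. Put $\phi=z_0^\rho\Phi(z'/z_0)$. We first show that
$[\phi]_1=0$ in $H^1_0(X,\Ok_X(\rho))$.

In case (i), Lemma~\ref{infinity} gives $|\phi|\le C|f|^{\mu+\mu_0}$, and
Proposition~\ref{main}~(ii) applies.

In case (ii), the zero set of $\a$ lies in $X_{\rm sing}\subset\{z_0=0\}$. By
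the Nullstellensatz there is a $\mu'$ such that $z_0^{\mu'}$ is a section of
$\a\otimes\Ok_X(\mu')$, and $\mu'=0$ will do for smooth $X$. Write
$\phi=z_0^{\mu'}\phi'$. Lemma~\ref{infinity}, with $\rho-\mu'$ in place of
$\rho$, gives $|\phi'|\le C|f|^\mu$. Now Proposition~\ref{main}~(i) applies
with $h=z_0^{\mu'}$.

In both cases $\rho\ge(d-1)\kappa+\reg X$, and therefore
\begin{equation}\label{twist}
\rho-dk\ge\reg X-k,\qquad 1\le k\le\kappa.
\end{equation}
By \eqref{reg1}, condition \eqref{coh} holds for $S=\Ok_X(\rho)$ and
$\ell=1$. Lemma~\ref{divide} thus yields sections $q_j$ of $\Ok_X(\rho-d)$
with $\sum f_jq_j=\phi$. By \eqref{reg2} and the case $k=1$ of
\eqref{twist}, the $q_j$ are restrictions of forms of degree $\rho-d$.
Setting $z_0=1$ we obtain a solution of \eqref{member} with
$\deg(F_jQ_j)\le\rho$.
\end{proof}

\begin{remark}
Suppose that the homogeneous coordinate ring of $X$ is Cohen-Macaulay and
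that $m\le n$. Then the conclusions of \eqref{reg1}, for $2\le k\le n$, and
of \eqref{reg2} hold for every $t$. Hence the second entries in \eqref{est1}
and \eqref{est2} are not needed, as was noted in \cite{AW}.
\end{remark}

\begin{thm}\label{powA}
Let $\ell\ge1$. Replace $\mu$ by $\mu+\ell-1$ throughout Theorem~A, and add
$d(\ell-1)$ to the second entries in \eqref{est1} and \eqref{est2}. Then,
with the same $\mu_0$ and $\mu'$, one can write
$\Phi=\sum_{|I|=\ell}F^IQ_I$ on $V$, where $\deg(F^IQ_I)$ satisfies the
corresponding estimate.
\end{thm}

\begin{proof}
In the proof above, Lemma~\ref{infinity} and Proposition~\ref{main} now give
$[\phi]_\ell=0$, and \eqref{twist} becomes $\rho-d(\ell+k-1)\ge\reg X-k$. We
conclude as before by \eqref{reg1}, Lemma~\ref{divide}, and \eqref{reg2}.
\end{proof}

\section{Proof of Theorem~B and variations}\label{secB}

\begin{proof}[Proof of Theorem~B]
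Take $\mu_0$ from Proposition~\ref{main}. Part (ii) of that proposition
gives $[\phi]_1=0$. Since $s-k\ge\nu_L$ for $k\le\kappa$, condition
\eqref{coh} holds for $S=L^s$ and $\ell=1$, and Lemma~\ref{divide} provides
the $q_j$.
\end{proof}

Ampleness served only to secure \eqref{coh}. Combining
Proposition~\ref{main}~(ii) and Lemma~\ref{divide} for general $\ell$, we have
the following statement.

\begin{thm}\label{powB}
Let $X$ and $\mu_0$ be as in Theorem~B, let $\ell\ge1$, and let $L$ and $S$
be any line bundles on $X$ that satisfy \eqref{coh}. If
$f_1,\ldots,f_m\in H^0(X,L)$, $\phi\in H^0(X,S)$, and
$|\phi|\le C|f|^{\mu+\mu_0+\ell-1}$, then
$$
\phi=\sum_{|I|=\ell}f^Iq_I\quad\text{for some } q_I\in
H^0(X,S\otimes L^{-\ell}).
$$
\end{thm}

For ample $L$ this applies to $S=L^s$ as soon as
$s\ge\nu_L+\kappa+\ell-1$. If in addition $X$ is smooth, then by the
Kawamata-Viehweg vanishing theorem it applies to $S=L^s\otimes K_X\otimes A$,
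where $K_X$ is the canonical bundle, $A$ is big and nef, and
$s\ge\kappa+\ell-1$. These two cases are the variants of Theorem~B and of the
theorem of Ein and Lazarsfeld that are given in \cite[Section~7]{AW}.

\end{document}
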